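\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\def\E{\mathrm{E}}
\def\Pr{\mathrm{P}}
\def\mR{\mathbb{R}}
\def\cK{\mathcal{K}}
\def\cS{\mathcal{S}}
\def\im{\mathrm{i}}
\allowdisplaybreaks

\begin{document}

\title{\textbf{Adaptive L-statistics under arbitrary dependence:\\ Gaussian and bootstrap approximation up to order $n^2$}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the sum $T_k$ of the $k$ largest squared $t$-statistics computed from $n$ observations in dimension $p$. We assume sub-exponential marginal tails and nothing about the dependence between coordinates. We prove that Gaussian approximation and the Rademacher wild bootstrap are valid, jointly over a grid of orders, for all $k\le n^2/\log^C(np)$, where $C$ is an absolute constant. The dimension may be exponential in a power of $n$. As a result, an adaptive $L$-test has asymptotically exact size under arbitrary dependence. The exponent 2 is optimal: when $k=p$ is of order $n^2$, no estimator of the null distribution is uniformly consistent. The proofs rest on a strong approximation for thresholded sums of $t$-statistics and an anti-concentration inequality for Gaussian $L$-statistics.
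\end{abstract}

\noindent{\it Keywords:} Anti-concentration; High-dimensional tests; $L$-statistics; Self-normalization; Wild bootstrap.

\section{Introduction}

Testing whether a mean vector vanishes is a basic task of multivariate analysis. Hotelling's statistic is unavailable when the dimension $p$ exceeds the sample size $n$, and many tests aggregate the $p$ marginal $t$-statistics instead. The coordinates of genomic or financial data are often strongly correlated, which makes the aggregate hard to calibrate.

Sum-type tests are designed for dense alternatives. Srivastava (2009) and Feng et al.\ (2015) studied scale-invariant sums under weak dependence, where variance estimation creates a bias that matters once $p$ is of order $n^2$. Gaussian approximation of the unstudentized mean over centered balls is limited to $p=o(n)$ (Fang and Koike, 2024). Wang and Xu (2022) and Shu and Zhu (2026) allow arbitrary covariance matrices in higher dimensions. They use $U$-statistics with multilinear kernels, and impose moment conditions on linear or multilinear forms of the data.

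Max-type tests are designed for sparse alternatives. Their calibration under arbitrary dependence goes back to Chernozhukov et al.\ (2013, 2017), and rates close to $n^{-1/2}$ are now known (Lopes and Masini, 2026; Chernozhukov et al., 2026). Ding et al.\ (2025) and Song and Feng (2026) considered the $k$th largest coordinate. Sums of the $k$ largest squares were treated by Zhang (2015) and Zhou et al.\ (2018), the latter under $k^2\log p=o(n^\delta)$ with $\delta<1/7$. These two papers approximate the acceptance region by a polytope with about $e^{k\log p}$ faces, a method that cannot reach $k\ge n$.

Adaptive tests combine several statistics to cover unknown sparsity (Xu et al., 2016). Ma, Feng and Wang (2024), whose work is our starting point, combined the sums $T_k$ of the $k$ largest squared $t$-statistics over a dyadic grid of $k$. They assumed that the coordinates are geometrically mixing and that the correlation matrix is well conditioned. Under these assumptions they justified a wild bootstrap when $k^7\log^7(np)=o(n)$, and when $k$ is proportional to $p=o(n)$. These two regimes miss the intermediate orders on their grid. They also posed validity under general dependence as an open problem.

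We solve this problem and find the largest possible range of $k$, up to logarithmic factors. There are three contributions.
\begin{itemize}
\item We prove a joint Gaussian approximation for the $T_k$ with $k\le n^2/\log^C(np)$, assuming only marginal tail bounds. It uses two results of separate interest. One couples all thresholded sums of self-normalized statistics with their Gaussian versions. The other is an anti-concentration inequality at the random scale on which $T_k$ fluctuates.
\item We prove that the wild bootstrap of Ma, Feng and Wang is valid in the same range, and that it gives an adaptive test with asymptotically exact size.
\item We show that neither this bootstrap nor any other method consistently estimates the null law when $k=p$ is of order $n^2$.
\end{itemize}

Section~\ref{sec:main} states the results and Section~\ref{sec:con} concludes. All proofs are in the Supplementary Material.

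\section{One sample location problem}\label{sec:main}

Let $X_1,\ldots,X_n$, $n\ge3$, be independent and identically distributed in $\mR^p$, with mean $\mu$, variances $\sigma_{jj}>0$ and correlation matrix $R=(\rho_{jl})$. We test $H_0:\mu=0$. Let $t_j=\sqrt n\bar X_{.j}/\hat\sigma_{jj}^{1/2}$, where $\hat\sigma_{jj}$ is the sample variance. For $x\in\mR^p$, let $\theta_k(x)$ be the $k$th largest of $|x_1|,\ldots,|x_p|$, and put
\[
T_k(x)=\sum_{i=1}^k\theta_i(x)^2,\qquad T_k=T_k(t_1,\ldots,t_p).
\]
We make one assumption.
\begin{itemize}
\item[(A1)] For some $B\ge1$, $\E\exp\{|X_{1j}-\mu_j|/(B\sigma_{jj}^{1/2})\}\le2$ for all $j$.
\end{itemize}
Thus $R$ may be singular, the coordinates may be skewed or discrete, and their joint law is unrestricted. Throughout, $Z\sim N(0,R)$, $L=B\log(np)$ and $\ell=\log(ep)$. The letters $C$ and $c$ denote positive absolute constants, except where $c$ is explicitly used as an index.

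\subsection{L-test with arbitrary parameter}

Let $\cK\subset\{1,\ldots,p\}$ be a set of $m$ orders, all at most $K$.

\begin{thm}\label{th:ga}
Under $H_0$ and (A1),
\[
\sup_{x\in\mR^m}\big|\Pr(T_k\le x_k,\ k\in\cK)-\Pr\{T_k(Z)\le x_k,\ k\in\cK\}\big|\le CmL(K/n^2)^{c}.
\]
\end{thm}

Suppose that $B$ is bounded and $m\le C\log p$. Then the error vanishes if $K\le n^2/\log^{C'}(np)$ for a large absolute constant $C'$. In particular, for each $\delta>0$ one may take $K=n^{2-\delta}$ with $\log p$ a small power of $n$. The approximating law need not be normal or of extreme-value type.

Studentization is essential. Let $X_i$ be a vector of independent random signs multiplied by an independent scalar $\zeta_i$, with $\zeta_i^2$ uniform on $\{1/2,3/2\}$. Then $R=I$. For $p=n$, conditioning on the $\zeta_i$ shows that $\{T_p(\sqrt n\bar X)-p\}/\sqrt{2p}$ converges to $N(0,9/8)$. So with the true variances in place of the estimated ones, the approximation already fails at $k=n$.

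Theorem~\ref{th:ga} follows from the next two results. For $z,x\in\mR^p$, define
\[
\|z\|_*^2=\sum_{j,l}z_jz_l\Big(\rho_{jl}^2+\frac1K\Big),\qquad
D_\theta(x)=\big\|\big(\mathbb I\{|x_j|\ge\theta\}\big)_{j\le p}\big\|_*,\qquad
F_\theta(x)=\sum_j(x_j^2-\theta^2)_+.
\]
The quantity $D_\theta$ is the local scale of the problem. With $k\le K$ exceedances, it is of order $\sqrt k$ if they are uncorrelated and of order $k$ if they are strongly correlated.

Call $w\in\mR^n$ a weight vector if $1/2\le|w_i|\le2$ and $\sum_iw_i^2=n$. For independent $N(0,R)$ vectors $Y_i$, put
\[
s_j^w=\frac{\sum_iw_iX_{ij}}{(\sum_iw_i^2X_{ij}^2)^{1/2}},\qquad Z^w=\frac1{\sqrt n}\sum_iw_iY_i,
\]
with $0/0=0$. Constant weights give the self-normalized sums. General weights are needed for the bootstrap.

\begin{thm}\label{th:sa}
There are absolute constants $C_0,\epsilon_0>0$ with the following property. Assume $H_0$ and (A1), and let $0<\epsilon\le\epsilon_0$ and $1\le K\le n^2(\epsilon/L)^{C_0}$. For any weight vectors $w,w'$, the samples $(X_i)$ and $(Y_i)$ can be coupled so that, with probability at least $1-\epsilon$, both $(s,z)=(s^w,Z^w)$ and $(s,z)=(s^{w'},Z^{w'})$ satisfy
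\begin{equation}\label{eq:sa}
|F_\theta(s)-F_\theta(z)|\le\epsilon\big[1+\min\{D_{\theta-\epsilon}(s),D_{\theta-\epsilon}(z)\}\big]\quad\text{for all }\theta\ge0.
\end{equation}
\end{thm}

\begin{thm}\label{th:ac}
For every correlation matrix $R$, every $k\le\min(K,p)$, $u\in(0,1)$ and $t\in\mR$,
\[
\Pr\big[\,|T_k(Z)-t|\le u\min\{k,\,D_{\theta_k(Z)-u}(Z)\}\big]\le C\ell^{3/2}u^{1/62}.
\]
In particular, $\Pr\{|T_k(Z)-t|\le u\sqrt k\}\le C\ell^{3/2}u^{1/62}$.
\end{thm}

Two cancellations account for the range $n^2$. Because $F_\theta$ is even, the skewness terms are odd sums, in which the two tails balance. Because of self-normalization, the terms containing $X_{ij}^2$ combine into a Gaussian Stein operator. Both cancellations hold at the scale $D_\theta$, whatever the dependence.

The proof of Theorem~\ref{th:ac} uses a half-line argument in the style of Nazarov (2003). It also uses integration by parts for convex functions; see Chernozhukov and Koike (2026) for general anti-concentration bounds of that kind.

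\subsection{Adaptive test}

Let $\xi_1,\ldots,\xi_n$ be independent Rademacher multipliers. Following Ma, Feng and Wang (2024), put
\[
t_j^*=\frac{\sum_i\xi_i(X_{ij}-\bar X_{.j})}{(n\hat\sigma_{jj})^{1/2}},\qquad T_k^*=T_k(t^*).
\]
Write $\Pr^*$ for probability given the data, and $\hat p_k(x)=\Pr^*(T_k^*\ge x)$. Under strong dependence the $T_k$ with small and large $k$ need not be asymptotically independent. We therefore calibrate their smallest $p$-value with the same multipliers, as in Westfall and Young (1993):
\[
p_{\rm ad}=\Pr^*\Big\{\min_{k\in\cK}\hat p_k(T_k^*)\le\min_{k\in\cK}\hat p_k(T_k)\Big\}.
\]
For $\cK=\{k\}$ this is the ordinary bootstrap $p$-value $\hat p_k(T_k)$.

\begin{thm}\label{th:boot}
Assume $H_0$ and (A1), and let $\Delta=L(K/n^2)^c$. Then

\noindent(i) $\sup_{x\in\mR^m}\E\big|\Pr^*(T_k^*\le x_k,\ k\in\cK)-\Pr(T_k\le x_k,\ k\in\cK)\big|\le Cm\Delta$;

\noindent(ii) $\E\sup_{x\in\mR}|\Pr^*(T_k^*\le x)-\Pr(T_k\le x)|\le C\Delta$ for each $k\in\cK$;

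\noindent(iii) $\sup_{0<\alpha<1}|\Pr(p_{\rm ad}\le\alpha)-\alpha|\le Cm\Delta$.
\end{thm}

For bounded $B$, part (iii) covers the whole dyadic grid of orders when $p\le n^2/\log^{C'}n$. For larger $p$, it covers the grid truncated at $n^2/\log^{C'}(np)$.

\subsection{L-test with parameter of order $n^2$}

Let $\mathcal P$ be the class of laws on $\{-1,1\}^p$ that are invariant under $x\mapsto-x$. They all satisfy $H_0$, and (A1) with $B=2$.

\begin{thm}\label{th:lb}
Fix $a>0$ and let $p=\lceil an^2\rceil$. Then
\[
\liminf_{n\to\infty}\ \inf_{\hat G}\ \sup_{P\in\mathcal P}\E_P\sup_x|\hat G(x)-P(T_p\le x)|>0,
\]
where $\hat G$ ranges over all estimators based on $X_1,\ldots,X_n$. Moreover, the Gaussian approximation to $T_p$ fails under the uniform law on $\{-1,1\}^p$.
\end{thm}

Table~\ref{tab} compares the conditions.

\begin{table}[htbp]
\centering\small
\caption{Conditions and conclusions for the bootstrap of $T_k$, with $B$ bounded}\label{tab}
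\begin{tabular}{llll}\hline\hline
Result&Dependence&Order&Conclusion\\\hline
Ma, Feng and Wang&mixing, bounded spectrum&$k^7\log^7(np)=o(n)$&consistent\\
Ma, Feng and Wang&mixing, bounded spectrum&$k=\lceil\gamma p\rceil$, $p=o(n)$&consistent\\
Theorem~\ref{th:boot}&arbitrary&$k\le n^2/\log^{C'}(np)$&consistent\\
Theorem~\ref{th:lb}&arbitrary&$k=p\asymp n^2$&inconsistent\\\hline\hline
\end{tabular}
\end{table}

\section{Conclusion}\label{sec:con}

$L$-statistics of $t$-statistics can be calibrated, separately or adaptively, with no assumption on the dependence and for orders up to nearly $n^2$. The exponent 2 cannot be improved. Our exponents $c$ and $C'$ are far from optimal, and for $k=1$ the rate is much slower than the known rates for maxima. The best rate, the exact logarithmic factor and local power under arbitrary dependence are not determined here.

\clearpage
\setcounter{section}{0}\setcounter{equation}{0}
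\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}{\Large\bfseries Supplementary Material}\end{center}

Section~S1 contains the lemmas. Section~S2 proves Theorems 3, 2, 1 and 5, in that order. Section~S3 proves Theorem~4.

\section{Useful Lemmas}

By scale invariance, take $\sigma_{jj}=1$. Write $Z_j=a_j^\top g$, where $g\sim N(0,I_p)$ and $a_j^\top a_l=\rho_{jl}$. Put $M(z)=\sum_jz_ja_ja_j^\top$, and identify a set with its indicator vector. Then $\|z\|_*^2=\|M(z)\|_F^2+(\sum_jz_j)^2/K$, so $\|\cdot\|_*$ is a seminorm. If $|z_j|\le\omega_j$ for all $j$, then
\begin{equation}\label{eq:norm}
\|z\|_*\le\|\omega\|_*,\qquad\sum_j|z_j|\le\sqrt K\|\omega\|_*,\qquad\Big|\sum_jz_ja_j\Big|\le K^{1/4}\|\omega\|_*.
\end{equation}
The last bound follows from $|\sum z_ja_j|^2\le\|M(\omega)\|_{\rm op}\sum\omega_j$. For a set $A$, we have $|A|^{1/2}\le\|A\|_*\le\sqrt2|A|$. If $|A|\le K$, then also $\|A\|_*\le\sqrt2\|M(A)\|_F$.

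We use the Gaussian Poincar\'e and concentration inequalities, the bound $\E\|Z\|_\infty\le C\sqrt\ell$, and the following standard facts.
\begin{itemize}
\item \emph{Integration by parts:} $\E\{\varphi\,(g^\top v-\mathrm{div}\,v)\}=\E(\nabla\varphi^\top v)$ for locally Lipschitz $\varphi(g)$ and $v(g)$ that, with their derivatives, grow polynomially.
\item \emph{Isoperimetry:} of two sets at distance at least $d$, one has standard Gaussian measure at most $e^{-d^2/8}$.
\item \emph{Carbery and Wright (2001):} $\Pr\{|q(g)|\le a\E|q(g)|\}\le C\sqrt a$ for each nonzero polynomial $q$ of degree at most two.
\item \emph{Strassen (1965):} if $\Pr(W\in E)\le\Pr(W'\in E^\delta)+\delta$ for all closed $E$, where $E^\delta$ is the closed $\delta$-neighborhood, then $W$ and $W'$ can be coupled to be within $\delta$ with probability at least $1-\delta$.
\end{itemize}

\subsection{Two Gaussian lemmas}

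\begin{lemma}\label{le:convex}
Let $M\ne0$ be positive semidefinite. Suppose $H(g)-g^\top Mg$ is convex with polynomial growth. Then $\Pr\{|H(g)-t|\le u\|M\|_F\}\le C(u\sqrt\ell)^{1/3}$ for all $t$ and $u>0$.
\end{lemma}
\begin{proof}
Let $\mu_1\ge\mu_2\ge\cdots$ be the eigenvalues of $M$. Since $\sum_{r\le p}1/r\le\ell$, some $r$ satisfies $r\mu_r^2\ge\|M\|_F^2/\ell$. Condition on the part of $g$ orthogonal to the first $r$ eigenvectors, and divide by $\mu_r$. It then suffices to show $\Pr\{|H(g)-t|\le v\sqrt r\}\le Cv^{1/3}$ when $g\in\mR^r$ and $H(g)-|g|^2$ is convex.

Let $x_0$ minimize $H$, so that $\nabla H(g)^\top(g-x_0)\ge2|g-x_0|^2$. Put $d^2=\E|g-x_0|^2=r+|x_0|^2$. Let $\varphi$ be $H-t$ clipped to $[-v\sqrt r,v\sqrt r]$. Integration by parts gives
\[
2\E\big[|g-x_0|^2\mathbb I\{|H-t|\le v\sqrt r\}\big]\le\E[\varphi\,\{g^\top(g-x_0)-r\}]\le v\sqrt r\,(2r+|x_0|^2)^{1/2}\le2vd^2.
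\]
Split according to whether $|g-x_0|^2\le ad^2$. The probability in question is at most $C\sqrt a+v/a$. Take $a=v^{2/3}$.
\end{proof}

\begin{lemma}\label{le:pile}
For fixed $\theta\ge0$ and $\eta>0$,
\[
\Pr\{D_{\theta-\eta}(Z)>C\eta^{-1}\|Z\|_\infty D_{\theta+\eta}(Z)\}\le C\ell^{3/2}\eta.
\]
\end{lemma}
\begin{proof}
For $q>0$, let $d_q(x)$ be the $\ell_\infty$-distance from $x$ to the convex set $\{y:\|(|y|-\theta-\eta)_+\|_*\le q\}$. This function is convex and 1-Lipschitz. Let $Z'$ be an independent copy of $Z$. Since $Z+\eta Z'$ has the law of $\sqrt{1+\eta^2}Z$,
\[
\E\{d_q(Z+\eta Z')-d_q(Z)\}\le C\eta^2\sqrt\ell.
\]
By Jensen's inequality, this increment has nonnegative conditional mean given $Z$.

Put $c_0=\Pr(Z_1\ge4)$ and $E_q=\{\|Z\|_\infty D_{\theta+\eta}(Z)\le q<c_0\eta D_{\theta-\eta}(Z)/2\}$. On $E_q$ we have $d_q(Z)=0$. Let $A=\{j:|Z_j|\ge\theta-\eta\}$ and $A'=\{j\in A:\mathrm{sign}(Z_j)Z_j'\ge4\}$. Then $\|A'\|_*\le\|A\|_*$ and, by convexity, $\E(\|A'\|_*\mid Z)\ge c_0\|A\|_*$. Hence $\|A'\|_*\ge c_0\|A\|_*/2$ with conditional probability at least $c_0/2$. On $A'$ we have $|Z_j+\eta Z_j'|\ge\theta+3\eta$, so in that case $d_q(Z+\eta Z')\ge\eta$. It follows that $\Pr(E_q)\le C\eta\sqrt\ell$.

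On the event in the lemma, $1\le D_{\theta-\eta}(Z)\le2p$. For large $C$, that event is therefore covered by the $O(\ell)$ events $E_q$ with $q=c_0\eta2^{r-2}$, $0\le r\le\log_2(2p)$.
\end{proof}

\subsection{Three lemmas on self-normalized sums}

Assume the conditions of Theorem~\ref{th:sa}, and put
\[
\lambda=L/\epsilon,\qquad\kappa=K^{1/4}n^{-1/2},\qquad\eta=\epsilon/4,\qquad b=\lambda^2/\eta,\qquad U=\lambda^8,\qquad\beta=\lambda^{60}.
\]
The symbol $\Lambda$ denotes a power $\lambda^C$ that may change from line to line, with exponent not depending on $C_0$. We choose $C_0$ last. Since $n^{-1/2}\le\kappa\le\lambda^{-C_0/4}$, we may assume $\Lambda\kappa\le1$ for every $\Lambda$ that occurs. The abbreviation ``w.o.p.'' means ``with probability at least $1-(np)^Ce^{-\lambda^2}$''. For small $\epsilon_0$, the exceptional probability is below any required fixed power of $1/(np)$.

In a \emph{hybrid sample}, each pair $(y_i,v_i)$ is either $(X_i,(X_{ij}^2)_j)$ or $(Y_i,(1,\ldots,1))$, and the pairs are independent. Put $S=n^{-1/2}\sum_iw_iy_i$ and $V=n^{-1}\sum_iw_i^2v_i$. The two pure samples give $S/\sqrt V=s^w$ and $S/\sqrt V=Z^w$, with coordinatewise operations. By truncation at $\lambda^3$ and Hoeffding's inequality, for each fixed $I\subset\{1,\ldots,n\}$, w.o.p.
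\begin{equation}\label{eq:tail}
\Big\|\frac1{\sqrt n}\sum_{i\in I}w_iy_i\Big\|_\infty\le U\sqrt{\frac{|I|}n},\qquad\|V-1\|_\infty\le\frac U{\sqrt n},\qquad\|S/\sqrt V\|_\infty\le U.
\end{equation}

A \emph{center} is a number $c\in\eta\mathbb Z$ with $|c|\le U+1$. There are at most $\lambda^{10}$ centers. Define
\[
\omega_c(u)=\log\{1+e^{-b(|c|-2\eta)}\cosh(bu)\},\qquad Q_c(x)=\{1+\|(\omega_c(x_j))_j\|_*^2\}^{1/2}.
\]
Both functions are even and convex. We have $\omega_c(u)\ge\log(3/2)$ for $|u|\ge|c|-2\eta$, and $\omega_c(u)\le e^{-\lambda^2}$ for $|u|\le|c|-3\eta$. Also $|\omega_c^{(r)}|\le C_rb^r\omega_c$. Indeed, $\omega_c^{(r)}$ is a cumulant of a variable in $\{0,\pm b\}$ that is nonzero with probability $1-e^{-\omega_c}$. Since $Q_c^2$ has nonnegative coefficients in the $\omega_c(x_j)$,
\begin{equation}\label{eq:Q}
Q_c(x')\le e^{b\|x-x'\|_\infty}Q_c(x),\qquad\sum_{j_1,\ldots,j_r}|\partial_{j_1}\cdots\partial_{j_r}\log Q_c|\le\Lambda\quad(1\le r\le3).
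\end{equation}

A \emph{$c$-window} is a smooth real function supported in $\{u:||u|-|c||\le\eta\}$ that, with its derivatives of each fixed order, is bounded by $\Lambda$. These functions are then bounded by $\Lambda\omega_c$. Derivatives of a $c$-window, and its product with $u$, are again $c$-windows.

\begin{lemma}\label{le:cancel}
Let $S$ come from a hybrid sample, let $h$ be a $c$-window, and fix $\gamma\in\mR^p$ with $\|\gamma\|_\infty\le\Lambda$. Then, w.o.p.,

\noindent(i) $|\sum_jh(S_j)a_j|\le\Lambda Q_c(S)$ if $h$ is odd;

\noindent(ii) $|\sum_j\gamma_jh(S_j)|\le\Lambda K^{1/4}Q_c(S)$ if $h$ is odd;

\noindent(iii) $|\sum_j\gamma_j\{h'(S_j)-S_jh(S_j)\}|\le\Lambda K^{1/4}Q_c(S)$.

\noindent The bounds remain true if each $S_j$ is changed by $O(\Lambda/\sqrt n)$ and each summand is multiplied by $1+O(\Lambda/\sqrt n)$, even when these changes are random.
\end{lemma}
\begin{proof}
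Put $H(x)=\sum_jf(x_j)d_j$, where $f$ is the $c$-window being summed. Here $d_j=a_j$ in (i), and $d_j=K^{-1/4}\gamma_j$ otherwise. With $Q=Q_c$ and $G=H/Q$, we must show $|G(S)|\le\Lambda$. By \eqref{eq:norm}, whenever $|z_j|\le\omega_c(x_j)$,
\begin{equation}\label{eq:d}
\Big|\sum_jz_jd_j\Big|\le\Lambda K^{1/4}Q(x),\qquad\Big\|\sum_jz_jd_ja_j^\top\Big\|_F\le\Lambda Q(x).
\end{equation}
The first bound shows that the stated perturbations change $G$ by at most $\Lambda\kappa$. This proves the last assertion, given the others. From \eqref{eq:Q} and \eqref{eq:d}, for all $x$ and $\|y\|_\infty\le\Lambda$,
\begin{equation}\label{eq:G}
|\nabla^iG(x)[y,\ldots,y]|\le\Lambda K^{1/4}\ \ (0\le i\le3),\qquad\E|\nabla G(x)[y_1]|^2\le\Lambda\{1+|G(x)|^2\}.
\end{equation}
Let $r=\lceil\lambda^2\rceil$.

\emph{Step 1.} We show $\E|G(Z)|^{2r}\le\Lambda^{2r}$, viewing all functions as functions of $g$. In cases (i) and (ii), let $\Pi$ be the Euclidean projection onto the symmetric convex set $\{Q\le q\}$, when it is nonempty. It is odd and 1-Lipschitz. Thus $H\circ\Pi$ has mean zero, and its Jacobian has Frobenius norm at most $\Lambda q$ by \eqref{eq:d}. (Symmetry and convexity are combined in a similar way by Cordero-Erausquin et al., 2004.) The Poincar\'e inequality and concentration give
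\[
\E|H|^{2r}\mathbb I(Q\le q)\le\E|H\circ\Pi|^{2r}\le(\Lambda q)^{2r}.
\]
Since $|H|\le\Lambda p$, we have $|G|\le1$ when $Q\ge\Lambda p$. Summing over the $O(\lambda)$ dyadic ranges of $Q$ below $\Lambda p$ proves the claim.

In case (iii), $H=\mathrm{div}\,v-g^\top v$ with $v=\sum_jd_jh(Z_j)a_j$. Here $|v|\le\Lambda Q$ by \eqref{eq:d}. Integration by parts and \eqref{eq:G} give
\[
\E G^{2r}=-\E\{v^\top\nabla(G^{2r-1}/Q)\}\le\Lambda\E\{|G|^{2r-2}(1+|G|)\}.
\]
The claim follows from H\"older's inequality.

\emph{Step 2.} Let $\Phi=(1+|G|^2)^r$. We replace Gaussian observations by the $X_i$ one at a time. Let $S^0$ be the current sum without its $i$th term, and let $\|y\|_\infty\le\lambda^6$. On the segment from $S^0$ to $S^0+w_iy/\sqrt n$, both $G$ and $\nabla G[y]$ vary by at most $\Lambda\kappa\le1/r$. So $\Phi$ varies by a bounded factor, and on this segment
\[
|\nabla^3\Phi[y,y,y]|\le\Lambda K^{1/4}\Phi(S^0)\Big\{1+\frac{|\nabla G(S^0)[y]|^2}{1+|G(S^0)|^2}\Big\}.
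\]
By \eqref{eq:G}, the last factor has expectation at most $\Lambda$ in $y=y_i$. The event $\|y_i\|_\infty>\lambda^6$ has probability at most $2pe^{-\lambda^5}$, while $\Phi\ge1$ and its first two derivatives are bounded by $e^{\lambda^4}$. That event is therefore negligible.

The first two moments of $X_i$ and $Y_i$ agree. By Taylor's formula, each replacement multiplies $\E\Phi$ by at most $1+\Lambda\kappa/n$. Hence $\E\Phi(S)\le\Lambda^{2r}$, and Markov's inequality completes the proof.
\end{proof}

Fix a smooth function $\chi$ that equals 1 on $[0,1]$ and 0 on $[2,\infty)$. Let $\mathcal A(x)$ be a vector of at most $\Lambda$ real statistics. Each is either some $\log Q_c(x)$, or the real or imaginary part of
\begin{equation}\label{eq:wrap}
\chi\{Q_c(x)/q\}\exp\{\im A(x)/q\},\qquad A(x)=\sum_jh(x_j),
\end{equation}
where $q\ge1$ and $h$ is an even $c$-window.

\begin{lemma}\label{le:lind}
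If $\Psi$ and its partial derivatives up to order three are bounded by $\Lambda$, then
\[
\big|\E\Psi\{\mathcal A(s^w),\mathcal A(s^{w'})\}-\E\Psi\{\mathcal A(Z^w),\mathcal A(Z^{w'})\}\big|\le\Lambda\kappa.
\]
\end{lemma}
\begin{proof}
We use Lindeberg's method, and show that changing the $i$th pair of a hybrid sample costs at most $\Lambda\kappa/n$. The notation below is for $w$; the same estimates hold for $w'$.

Let $S^0,V^0$ omit the $i$th pair, and put $x=S^0/\sqrt{V^0}$ and $\alpha_j=w_i(nV_j^0)^{-1/2}$. Inserting the pair $(y,v)$ changes $x_j$ to
\[
\tilde x_j=(x_j+\alpha_jy_j)(1+\alpha_j^2v_j)^{-1/2}.
\]
W.o.p., $\|\tilde x-x\|_\infty\le\Lambda/\sqrt n$ and $\alpha_j=w_in^{-1/2}\{1+O(\Lambda/\sqrt n)\}$. Also, $x$ is within $\Lambda/\sqrt n$ of a hybrid sum whose $i$th pair is an independent copy. Thus Lemma~\ref{le:cancel} applies at $x$, conditionally on $(y,v)$.

If $Q_c(x)>4q$, the statistic \eqref{eq:wrap} vanishes at both $x$ and $\tilde x$. The remaining statistics are smooth functions, with bounded derivatives, of the variables $\log Q_c$ and the variables $A/q$ with $Q_c(x)\le4q$. We claim that each of these variables has an increment $I_1+I_2+I_3$ with two properties. First, $I_1$ is linear in $y$ and $I_2$ is linear in $(yy^\top,v)$, with coefficients depending only on the other observations. Second, w.o.p.,
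\begin{equation}\label{eq:inc}
\E_yI_1^2\le\Lambda/n,\qquad|I_1|\le\Lambda\kappa,\qquad|I_2|\le\Lambda\kappa/\sqrt n,\qquad|I_3|\le\Lambda\kappa/n.
\end{equation}

For $\log Q_c$, this follows from \eqref{eq:Q}, Taylor's formula and $n^{-1/2}\le\kappa$. For $A/q$, evaluate the derivatives of $h$ at $x_j$ and write
\begin{align*}
h(\tilde x_j)-h(x_j)={}&\alpha_jy_jh'+\tfrac12\alpha_j^2(y_j^2h''-v_jx_jh')\\
&+\tfrac16\alpha_j^3\{y_j^3h'''-3y_jv_j(h'+x_jh'')\}+O\{\Lambda\omega_c(x_j)/n^2\}.
\end{align*}
Sum over $j$ and divide by $q$. The first two terms define $I_1$ and $I_2$, and the rest is $I_3$.

The windows $h'$, $h'''$ and $uh''(u)$ are odd. Parts (i) and (ii) of Lemma~\ref{le:cancel} give the two bounds for $I_1$. Part (ii) bounds the cubic part of $I_3$ by $\Lambda K^{1/4}n^{-3/2}=\Lambda\kappa/n$. By \eqref{eq:norm}, the remainder is at most $\Lambda\sqrt K/n^2=\Lambda\kappa^2/n$.

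When $v_j=y_j^2$, part (iii) applied to $h'$ bounds $I_2$. When $y$ is Gaussian and $v_j=1$, write
\[
y_j^2h''-x_jh'=(h''-x_jh')+(y_j^2-1)h''.
\]
Part (iii) handles the first term. The second contributes a centered Gaussian quadratic form with conditional variance at most $\Lambda/n^2$, which is at most $\Lambda/n$ in absolute value w.o.p. This proves \eqref{eq:inc}.

Now expand $\Psi$ in these variables. The terms linear in $I_1+I_2$ and quadratic in $I_1$ have the same conditional mean for both choices of $(y,v)$. The remainder is at most
\[
\Lambda(|I_3|+|I_1||I_2|+|I_2|^2+|I_1|^3),
\]
where the $I$'s now denote vectors. By \eqref{eq:inc}, its expectation is at most $\Lambda\kappa/n$.

The exceptional events are harmless. Indeed, $\Psi$ is bounded, and when $\|x\|_\infty\le U$ and $\min_jV_j^0\ge1/2$, the Taylor terms have conditional second moments bounded by a power of $np$.
\end{proof}

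Let $\psi$ be the indicator of $[-\eta/2,\eta/2]$ convolved with $\lceil\lambda\rceil$ copies of a fixed smooth probability density, rescaled to have support in $|u|\le\eta/(2\lceil\lambda\rceil)$. Then $\psi\ge0$ is supported in $[-\eta,\eta]$, and $\sum_{c\in\eta\mathbb Z}\psi(u-c)=1$. Its Fourier transform satisfies $|\hat\psi(\zeta)|\le\min\{1,(C\lambda^2/|\zeta|)^\lambda\}$. Define
\[
\nu_{c,x}(du)=\psi(u-c)\,\frac12\sum_j(\delta_{x_j}+\delta_{-x_j})(du),\qquad A_{c,\xi}(x)=\int e^{\im\xi u}\nu_{c,x}(du).
\]
Thus $A_{c,\xi}(x)=\sum_jh(x_j)$ with $|h|\le1$. For $|\xi|\le\beta$, the real and imaginary parts of $h$ are even $c$-windows.

\begin{lemma}\label{le:freq}
Let $x$ be $s^w$ or $Z^w$. If $\beta\le|\xi|\le\sqrt n/\beta$, then $\E\{|A_{c,\xi}(x)|/Q_c(x)\}\le C$.
\end{lemma}
\begin{proof}
Write $x=S/\sqrt V$. Let $\mathcal F$ be generated by all but the last $n_1=\lceil n/\lambda^{30}\rceil$ observations, and let $S'$ be their contribution to $S$. By \eqref{eq:tail}, w.o.p.\ $\|x-S'\|_\infty\le1/b\le\eta$. On this event $Q_c(S')\le eQ_c(x)$, and only indices in $\mathcal J=\{j:|S_j'|\ge|c|-2\eta\}$ contribute to $A_{c,\xi}(x)$. Also $\|\mathcal J\|_*\le CQ_c(S')$.

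Discard an $\mathcal F$-event of negligible probability, so that \eqref{eq:tail} fails with conditional probability at most $e^{-\lambda^2/3}$. It suffices to prove
\begin{equation}\label{eq:pair}
|\E\{h(x_j)\overline{h(x_l)}\mid\mathcal F\}|\le n^{-2}\quad\text{when }|\rho_{jl}|\le1/2.
\end{equation}
Indeed, every pair then contributes at most $4\rho_{jl}^2+1/K$, so that $\E\{|\sum_{j\in\mathcal J}h(x_j)|^2\mid\mathcal F\}\le4\|\mathcal J\|_*^2$.

Apply Fourier inversion to the two factors $\psi$. We have $\int|\hat\psi|\le\Lambda$ and $\int_{|\zeta|>\beta/2}|\hat\psi|\le n^{-3}$. Hence \eqref{eq:pair} follows if
\begin{equation}\label{eq:cf}
|\E\{e^{\im(\xi_1x_j+\xi_2x_l)}\mid\mathcal F\}|\le n^{-3}\quad\text{for }\beta/2\le|\xi_1|,|\xi_2|\le2\sqrt n/\beta.
\end{equation}

Under \eqref{eq:tail}, the correction $\xi_1S_j(V_j^{-1/2}-1)+\xi_2S_l(V_l^{-1/2}-1)$ has absolute value at most $4U^2/\beta\le1$. Expand $V^{-1/2}$ to a fixed high order, and the exponential of the correction to order $C\log n$. This gives
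\[
e^{\im(\xi_1x_j+\xi_2x_l)}=\Pi\,e^{\im(\xi_1S_j+\xi_2S_l)}+O(n^{-4}),
\]
where $\Pi$ is a polynomial of degree at most $C\log n$ in the last $n_1$ observations. The sum of its absolute coefficients is at most $e^{C\log^2n}$. By (A1) and $B\le n$, so is the $L^2$ norm of each monomial. By the Cauchy--Schwarz inequality, the failure of \eqref{eq:tail} contributes at most $e^{C\log^2n-\lambda^2/6}\le n^{-4}$.

Each monomial omits at least $n_1/2$ of the last $n_1$ observations. An omitted observation contributes a factor
\[
|\E e^{\im w_i(\xi_1y_{ij}+\xi_2y_{il})/\sqrt n}|\le e^{-(\xi_1^2+\xi_2^2)/(Cn)}.
\]
This holds because $\xi_1y_{ij}+\xi_2y_{il}$ has variance at least $(\xi_1^2+\xi_2^2)/2$ and $B^3(|\xi_1|+|\xi_2|)/\sqrt n$ is small. The main term is therefore at most $\exp\{C\log^2n-n_1\beta^2/(Cn)\}\le n^{-4}$. This proves \eqref{eq:cf}.
\end{proof}

\section{Proof of Theorems 1--3 and 5}

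\subsection{Proof of Theorem 3}
\begin{proof}
Put $\eta=u^{1/62}$. We may assume $\eta\le1/2$. Write $\theta_k=\theta_k(Z)$. Let $\cS$ index the $k$ largest $|Z_j|$, with ties broken by index, and put
\[
E=\{\|M(\cS)\|_F\le\eta^{10}k\}.
\]

\emph{Step 1. The event $E^c$.} Let $d_j=\sum_{l\in\cS}\rho_{jl}^2\le k$. On $E^c$ we have $\sum_{j\in\cS}d_j>\eta^{20}k^2$. So at least $\eta^{20}k/2$ indices $j\in\cS$ satisfy $d_j\ge\eta^{20}k/2$.

Fix $j$, condition on $(Z_l-\rho_{jl}Z_j)_l$, and regard $T_k(Z)$ as a convex function $\varphi(z)$ of $z=Z_j$. Keeping the top set fixed gives
\[
\varphi(z+h)+\varphi(z-h)-2\varphi(z)\ge2h^2d_j(z).
\]
The set $\{|\varphi-t|\le uk\}$ consists of at most two intervals. If $z$ and $z\pm h$ lie in one of them, the left side is at most $4uk$. So the points of this set with $d_j(z)\ge\eta^{20}k/2$ lie within $2\eta^{21}$ of an endpoint. They have Lebesgue measure at most $8\eta^{21}$.

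No coordinate moves faster than $Z_j$. Hence $\{z\ge0:j\in\cS\}$ is a half-line, starting at some $z_0\ge0$. On it the normal density is at most its value at $z_0$, which equals $\E\{Z_j\mathbb I(Z_j\ge z_0)\}$. The same argument applies to $z\le0$. Summing over $j$,
\begin{equation}\label{eq:s1}
\Pr\{E^c,\ |T_k(Z)-t|\le uk\}\le\frac{2}{\eta^{20}k}\cdot8\eta^{21}\,\E\sum_{j\in\cS}|Z_j|\le C\sqrt\ell\,\eta.
\end{equation}

\emph{Step 2. On $E$, the threshold $\theta_k$ is nearly constant.} Put $k_0=\lfloor\eta^2k/2\rfloor$. We first rule out a gap between $\theta_k$ and $\theta_{k-k_0}$. For $\theta>0$, let
\[
E_\theta=E\cap\{\theta_k<\theta,\ \theta_{k-k_0}\ge\theta+3\eta\},
\]
regarded as a set of values of $g$. Let $h$ be the odd function equal to $\min\{(x-\theta-\eta)_+,\eta\}$ for $x\ge0$, and put $v(g)=\sum_jh(Z_j)a_j$.

Suppose $|g-g_0|<\eta$ for some $g_0\in E_\theta$. Then only indices in $\cS(g_0)$ contribute to $v$, and at least $k-k_0$ of them have $|Z_j|>\theta+2\eta$. Therefore
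\[
g^\top v-\mathrm{div}\,v\ge2\eta^2(k-k_0)-k_0\ge\eta^2k,\qquad|v|\le\{\|M(\cS(g_0))\|_{\rm op}\,k\eta^2\}^{1/2}\le\eta^6k.
\]
Integration by parts against $\{1-\mathrm{dist}(g,E_\theta)/\eta\}_+$ gives $\Pr(E_\theta)\le\eta^3$. Sum over $\theta\in\eta\mathbb N$ up to $\sqrt\ell/\eta+\eta$, and use $\Pr(\|Z\|_\infty>\sqrt\ell/\eta)\le C\eta$. The event $E'=E\cap\{\theta_{k-k_0}-\theta_k<4\eta\}$ then satisfies $\Pr(E\setminus E')\le C\sqrt\ell\,\eta$.

Now take $g,g'\in E'$ with $|g-g'|\le1/\eta$. The number of $j\in\cS(g)$ with $|a_j^\top(g-g')|>\eta$ is at most $\eta^{-4}\|M(\cS(g))\|_{\rm op}\le\eta^6k$, and hence at most $k_0$. It follows that
\[
\theta_k(g')\ge\theta_{k-k_0}(g')-4\eta\ge\theta_k(g)-5\eta.
\]
Let $\theta^*\ge0$ be a median of $\theta_k$ given $E'$, chosen arbitrarily if $\Pr(E')=0$. The sets $E'\cap\{\theta_k>\theta^*+5\eta\}$ and $E'\cap\{\theta_k\le\theta^*\}$ are at distance at least $1/\eta$, and the first has the smaller measure. Apply isoperimetry to this pair and to the analogous pair below $\theta^*$. We obtain
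\begin{equation}\label{eq:s2}
\Pr(E,\ |\theta_k-\theta^*|>5\eta)\le C\sqrt\ell\,\eta.
\end{equation}

\emph{Step 3. Conditioning on a stable part of the top set.} Write $g=\sqrt{1-\eta^4}\,g'+\eta^2g''$ with $g',g''$ independent and standard normal. Put $Z_j'=\sqrt{1-\eta^4}\,a_j^\top g'$ and $\mathcal C=\{j:|Z_j'|\ge\theta^*+7\eta\}$.

Use \eqref{eq:s2}, Lemma~\ref{le:pile} and Markov's inequality. Apart from an event of probability $C\ell^{3/2}\eta$, on $E$ we have
\[
|\theta_k-\theta^*|\le5\eta,\qquad\|Z-Z'\|_\infty\le\eta,\qquad D_{\theta^*-8\eta}(Z)\le C\sqrt\ell\,\eta^{-2}D_{\theta^*+8\eta}(Z).
\]
Then $\{j:|Z_j|\ge\theta^*+8\eta\}\subset\mathcal C\subset\cS$. As $|\mathcal C|\le k\le K$, this gives
\[
1\le D_{\theta_k-u}(Z)\le C\sqrt\ell\,\eta^{-2}\|M(\mathcal C)\|_F,\qquad T_k(Z)=\sum_{j\in\mathcal C}Z_j^2+T_{k-|\mathcal C|}(Z_{\mathcal C^c}),
\]
with $T_0=0$. Given $g'$, the last expression is $\eta^4g''^\top M(\mathcal C)g''$ plus a convex function of $g''$. By Lemma~\ref{le:convex},
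\[
\Pr\{E,\ |T_k(Z)-t|\le uD_{\theta_k-u}(Z)\}\le C\ell^{3/2}\eta+C(u\ell\eta^{-6})^{1/3}\le C\ell^{3/2}\eta.
\]
Together with \eqref{eq:s1}, this proves the first assertion. The second follows from $D_{\theta_k}(Z)\ge\sqrt k$.
\end{proof}

\subsection{Proof of Theorem 2}
\begin{proof}
We return to the notation of Section S1.2. W.o.p.\ the four vectors $s^w,s^{w'},Z^w,Z^{w'}$ have sup-norm at most $U$, so only $\theta\le U$ matters. With $f_\theta(u)=(u^2-\theta^2)_+$, each of these vectors $x$ satisfies
\begin{equation}\label{eq:part}
F_\theta(x)=\sum_{c:\,|c|\ge\theta-\eta}\int f_\theta\,d\nu_{c,x}.
\end{equation}

\emph{Step 1. Reduction to low frequencies.} On $[c-\eta,c+\eta]$, the function $f_\theta$ agrees with a $2\pi$-periodic Lipschitz function $f$ such that $\sup|f|$ and the total variation of $f'$ over a period are at most $CU^2$. Its Fourier coefficients satisfy $|\hat f(\xi)|\le CU^2/(1+\xi^2)$ for $\xi\in\mathbb Z$.

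Let $N=\lfloor\sqrt n/\beta\rfloor$, and let $J$ be a Jackson kernel. This is an even trigonometric polynomial of degree at most $N$ that is a probability density on the circle and satisfies $J(u)\le CN(1+N|u|)^{-4}$. We have
\[
f(u+v)+f(u-v)-2f(u)=\int(|v|-|u-z|)_+\,df'(z).
\]
With distances measured on the circle, it follows that
\[
|f*J-f|(u)\le CN^{-1}\int(1+N|u-z|)^{-2}|df'|(z).
\]

As in the Erd\H os--Tur\'an inequality, integrate the Fej\'er kernel against the positive measure $\nu_{c,x}$. This shows that each arc of length $1/N$ has mass at most $CN^{-1}\sum_{|\xi|\le N}|A_{c,\xi}(x)|$. Hence
\[
\int|f*J-f|\,d\nu_{c,x}\le CU^2N^{-2}\sum_{|\xi|\le N}|A_{c,\xi}(x)|.
\]
Let $J_\xi\in[-1,1]$ be the Fourier multipliers of $J$. We conclude that
\begin{equation}\label{eq:low}
\Big|\int f_\theta\,d\nu_{c,x}-\sum_{|\xi|\le\beta}\hat f(\xi)J_\xi A_{c,\xi}(x)\Big|\le CU^2\Big\{\sum_{\beta<|\xi|\le N}\frac{|A_{c,\xi}(x)|}{\xi^2}+\sum_{|\xi|\le\beta}\frac{|A_{c,\xi}(x)|}{N^2}\Big\}.
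\end{equation}

The right side does not depend on $\theta$. By \eqref{eq:norm}, $|A_{c,\xi}|\le C\sqrt KQ_c$, so the second sum is at most $C\beta^3\kappa^2Q_c(x)$. By Lemma~\ref{le:freq}, the first sum divided by $Q_c(x)$ has mean at most $C/\beta$. Markov's inequality and a union bound now apply. With probability at least $1-\epsilon/4$, the braces are at most $\lambda^{-45}Q_c(x)$ for all centers and all four vectors.

\emph{Step 2. Coupling the low frequencies.} Let $\mathcal A$ contain all $\log Q_c$. Let it also contain the statistics \eqref{eq:wrap} for all centers, all dyadic $q\in[1,\lambda^{14}p]$, and all $A$ equal to the real or imaginary part of $A_{c,\xi}$ with integer $|\xi|\le\beta$. This is a vector of at most $\Lambda$ statistics.

Put $\delta=\lambda^{-45}$. Apply Lemma~\ref{le:lind} to indicators mollified at scale $\delta$ in the sup-norm, and then apply Strassen's theorem. We obtain a coupling under which all these statistics, for both weight vectors, agree within $\delta$ with probability at least $1-\delta$. By taking conditional distributions, it extends to a coupling of the two samples.

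On this event, for either pair $(s,z)$, the ratio $Q_c(s)/Q_c(z)$ lies in $[1/2,2]$. Let $q_0$ be the smallest dyadic number at least $\max\{Q_c(s),Q_c(z)\}$. For sup-norms at most $U$,
\begin{equation}\label{eq:QD}
Q_c(x)\le\lambda^{12}\{1+D_{|c|-3\eta}(x)\},
\end{equation}
so $q_0\le\lambda^{13}p$. For every $q\ge q_0$ in our list, $|e^{\im A(s)/q}-e^{\im A(z)/q}|\le2\delta$.

Note that $|A(s)-A(z)|\le2p$. If this difference exceeded $q_0$, some $q\ge q_0$ in the list would give $1<|A(s)-A(z)|/q\le2$, a contradiction. So it is at most $q_0$, and taking $q=q_0$ gives
\[
|A(s)-A(z)|\le C\delta\min\{Q_c(s),Q_c(z)\}.
\]

\emph{Step 3.} By Step 2 and \eqref{eq:low}, for all $\theta\le U$ and all centers,
\[
\Big|\int f_\theta\,d\nu_{c,s}-\int f_\theta\,d\nu_{c,z}\Big|\le C\lambda^{-29}\min\{Q_c(s),Q_c(z)\}.
\]
Sum over the at most $\lambda^{10}$ centers in \eqref{eq:part}. For these centers $|c|-3\eta\ge\theta-\epsilon$. Since $C\lambda^{-7}\le\epsilon$, the bound \eqref{eq:QD} gives \eqref{eq:sa}.
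\end{proof}

\subsection{Proof of Theorem 1}
\begin{proof}
\emph{Step 1.} We show that \eqref{eq:sa} implies, for all $k$,
\begin{equation}\label{eq:det}
|T_k(s)-T_k(z)|\le C\sqrt\epsilon\,(1+\|z\|_\infty)\min\{k,\,D_{\theta_k(z)-2\sqrt\epsilon}(z)\}.
\end{equation}
We use the standard identity $T_k(x)=\min_{\theta\ge0}\{k\theta^2+F_\theta(x)\}$, in which $\theta_k(x)$ is a minimizer.

At $\theta=\theta_k(z)+2\epsilon$ we have $D_{\theta-\epsilon}(z)\le\sqrt2k$. Hence $T_k(s)\le T_k(z)+C\epsilon k\{1+\theta_k(z)\}$. The same holds with $s$ and $z$ exchanged. That version is needed only when $T_k(s)<T_k(z)$, and then $\theta_k(s)\le\|z\|_\infty$. This proves the bound with $k$.

For the other bound, write $\theta_k=\theta_k(z)$ and $d=2\epsilon D_{\theta_k-2\sqrt\epsilon}(z)$. The function $\varphi_x(\tau)=k\tau+\sum_j(x_j^2-\tau)_+$ is convex. Put $\tau_0=\theta_k^2$ and $\tau_1=(\theta_k-\sqrt\epsilon)_+^2$. By \eqref{eq:sa}, $|\varphi_s-\varphi_z|\le d$ on $[\tau_1,\infty)$. Thus $T_k(s)\le\varphi_s(\tau_0)\le T_k(z)+d$, and $\varphi_s\ge T_k(z)-d$ on $[\tau_1,\infty)$. For $0\le\tau<\tau_1$, convexity gives
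\[
\varphi_s(\tau)\ge\varphi_s(\tau_1)-\frac{2d\,\tau_1}{\tau_0-\tau_1}\ge T_k(z)-d-\frac{2d\,\theta_k}{\sqrt\epsilon}.
\]
This proves \eqref{eq:det}.

\emph{Step 2.} Take $\epsilon=L(K/n^2)^{1/C_0}$ and $u=C\sqrt{\epsilon L}$. We may assume $\epsilon\le\epsilon_0$ and $u<1$, since otherwise the theorem is trivial. Apply Theorem~\ref{th:sa} with $w_i=1$, and write $s=s^w$ and $Z=Z^w$.

We have $t_j=s_j\{(n-1)/(n-s_j^2)\}^{1/2}$. So, w.o.p., $\|t-s\|_\infty\le\Lambda/n$, and for all $k\le K$,
\[
|T_k(t)-T_k(s)|\le\Lambda k/n\le\Lambda\kappa^2\sqrt k\le\epsilon\sqrt k.
\]
Also $\Pr(\|Z\|_\infty>2\sqrt L)\le2/n^2$. By \eqref{eq:det}, with probability at least $1-C\epsilon$,
\begin{equation}\label{eq:all}
|T_k-T_k(Z)|\le u\min\{k,\,D_{\theta_k(Z)-u}(Z)\}\quad\text{for all }k\le\min(K,p).
\end{equation}

On this event, the two events in Theorem~\ref{th:ga} can differ only if some $|T_k(Z)-x_k|$ is at most the right side of \eqref{eq:all}. By Theorem~\ref{th:ac}, the error is at most
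\[
C\epsilon+Cm\ell^{3/2}u^{1/62}\le CmL^2(K/n^2)^{c}.
\]
Finally, $\min\{1,L^2(K/n^2)^c\}\le L(K/n^2)^{c/2}$.
\end{proof}

\subsection{Proof of Theorem 5}
\begin{proof}
Let $P_1$ be uniform on $\{-1,1\}^p$, and let $G_1$ be the distribution function of $T_p$ under $P_1$. Draw $v_1,\ldots,v_{n^2}$ independently from $P_1$. Let $P_v\in\mathcal P$ be the law of $\pm v_J$, with a uniform index $J$ and an independent uniform sign. Define $G_v$ accordingly.

Write the sample as $X_i=e_iv_{J_i}$, where the $e_i$ are the signs. The number of pairs $i<i'$ with $J_i=J_{i'}$ converges in law to Poisson$(1/2)$, and triple coincidences have vanishing probability. Thus
\[
W_n=\sum_{i<i'}e_ie_{i'}\mathbb I(J_i=J_{i'})
\]
converges in law to a nondegenerate symmetric compound Poisson variable $W$.

Condition on the $(J_i,e_i)$, with a bounded number of coincidences, and average over $v$. The variables $S_j=\sqrt n\bar X_{.j}$ are then independent, identically distributed and uniformly sub-Gaussian. They satisfy $\E S_j^2=1+2W_n/n$, and their moments converge to those of $N(0,1)$. With probability tending to one, $\max_jS_j^2\le n/2$, and then
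\[
t_j^2=\frac{(n-1)S_j^2}{n-S_j^2}=S_j^2+\frac{S_j^4-S_j^2}n+O\Big(\frac{1+S_j^6}{n^2}\Big).
\]
By the central limit theorem and the law of large numbers, $(T_p-p)/\sqrt{2p}$ converges in law to $g_0+\sqrt{2a}\,(1+W)$, where $g_0\sim N(0,1)$ is independent of $W$.

Under $P_1$, the same calculation gives the limit $g_0+\sqrt{2a}$. For $T_p(Z)$ with $R=I$, the limit is $g_0$. This proves the second assertion. It also shows that $\|\E G_v-G_1\|_\infty\ge d>0$ for large $n$, where $d$ depends only on $a$.

Let $\mathcal N$ be the event of no coincidence. It is independent of $v$, and $\Pr(\mathcal N)\to e^{-1/2}$. Given $\mathcal N$, the sample averaged over $v$ has law $P_1^n$. If $\mathcal R$ is the maximal risk of $\hat G$, the triangle inequality gives
\[
\mathcal R\ge\E\{\|\hat G-G_v\|_\infty\mathbb I(\mathcal N)\}\ge\Pr(\mathcal N)\{\E\|G_v-G_1\|_\infty-\E_{P_1}\|\hat G-G_1\|_\infty\}\ge\Pr(\mathcal N)(d-\mathcal R).
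\]
Hence $\mathcal R\ge d/3$ for large $n$.
\end{proof}

\section{Accuracy of the Bootstrap}
\begin{proof}[Proof of Theorem 4]
Let $\Delta_0=L(K/n^2)^{c}$, with $c$ as in Theorem~\ref{th:ga}. We may assume $m\Delta_0\le1$. Any fixed power $\Delta_0^a$ with $0<a\le1$ is at most $L(K/n^2)^{ac}$, so it can be absorbed by decreasing $c$. Take $\epsilon$ as in the proof of Theorem~\ref{th:ga}.

\emph{Step 1.} Put $w_i=(\xi_i-\bar\xi)/(1-\bar\xi^2)^{1/2}$. W.o.p.\ $|\bar\xi|\le\Lambda/\sqrt n$, and then $w$ is a weight vector. The numerator of $t_j^*$ equals $(1-\bar\xi^2)^{1/2}\sum_iw_iX_{ij}$. Moreover, w.o.p.,
\[
\frac1n\sum_iw_i^2X_{ij}^2=\frac{(1+\bar\xi^2)\sum_iX_{ij}^2-2\bar\xi\sum_i\xi_iX_{ij}^2}{n(1-\bar\xi^2)}=\hat\sigma_{jj}+O(\Lambda/n).
\]
Hence $\|t^*-s^w\|_\infty\le\Lambda/n$.

We now use the two-copy device of Hoeffding (1952). Let $\xi'$ be an independent set of multipliers, giving $w'$ and $t^{*\prime}$. Fix $(x_k)$, and put
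\[
E=\{z:T_k(z)\le x_k,\ k\in\cK\},\qquad\pi=\Pr(Z\in E).
\]
Condition on $(\xi,\xi')$ and apply Theorem~\ref{th:sa}. The proof of Theorem~\ref{th:ga} applies to both vectors. It shows that replacing $(t^*,t^{*\prime})$ by $(Z^w,Z^{w'})$ changes the probabilities of $E\times\mR^p$ and $E\times E$ by at most $Cm\Delta_0$.

The two Gaussian vectors have cross-covariance $\varrho R$, where $\varrho=n^{-1}\sum_iw_iw_i'$ is $O(\Lambda/\sqrt n)$ w.o.p. The Hermite expansion of the indicator of $E$ gives
\[
|\Pr(Z^w\in E,\ Z^{w'}\in E\mid\xi,\xi')-\pi^2|\le|\varrho|.
\]
Therefore
\[
\E\{\Pr^*(t^*\in E)-\pi\}^2=\Pr(t^*\in E,\ t^{*\prime}\in E)-2\pi\Pr(t^*\in E)+\pi^2\le Cm\Delta_0.
\]
With Theorem~\ref{th:ga}, this proves (i). After decreasing $c$, let $\Delta_1=L(K/n^2)^c\ge\Delta_0$ be such that $\E|\Pr^*(t^*\in E)-\pi|\le Cm\Delta_1$. We may assume $m\Delta_1\le1$.

\emph{Step 2.} The function $\bar G_k(x)=\Pr\{T_k(Z)\ge x\}$ is continuous by Theorem~\ref{th:ac}. Apply Step 1 with $\cK=\{k\}$ at $\lceil\Delta_1^{-1/2}\rceil$ equally spaced quantiles. Monotonicity gives
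\[
\E\|\hat p_k-\bar G_k\|_\infty\le C\Delta_1^{1/2}.
\]
With Theorem~\ref{th:ga}, this proves (ii).

\emph{Step 3.} Put $W=\min_k\bar G_k(T_k)$ and $W^*=\min_k\bar G_k(T_k^*)$. Let $H$ be the distribution function of $\min_k\bar G_k\{T_k(Z)\}$. This variable is a minimum of $m$ uniform variables, so $H$ is $m$-Lipschitz.

The events $\{W>v\}$ and $\{W^*>v\}$ are orthants in $(T_k)$ and $(T_k^*)$. Theorem~\ref{th:ga}, Step 1 and the quantile argument of Step 2 give
\[
\sup_v|\Pr(W\le v)-H(v)|\le Cm\Delta_1,\qquad\E\sup_v|\Pr^*(W^*\le v)-H(v)|\le C(m\Delta_1)^{1/2}.
\]
Let $d=\max_k\|\hat p_k-\bar G_k\|_\infty$, so that $\E d\le Cm\Delta_1^{1/2}$. Then
\[
\Pr^*(W^*\le W-2d)\le p_{\rm ad}\le\Pr^*(W^*\le W+2d).
\]
It follows that $\E|p_{\rm ad}-H(W)|\le Cm^2\Delta_1^{1/2}$. The law of $H(W)$ is within $Cm\Delta_1$ of the uniform law in Kolmogorov distance. By Markov's inequality, the law of $p_{\rm ad}$ is within $Cm\Delta_1^{1/4}$ of it. This proves (iii).
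\end{proof}

\section*{References}
\small
\begin{description}\setlength{\itemsep}{0pt}
\item Carbery, A. and Wright, J. (2001). Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\mR^n$. \emph{Math. Res. Lett.} 8, 233--248.
\item Chernozhukov, V., Chetverikov, D. and Kato, K. (2013). Gaussian approximations and multiplier bootstrap for maxima of sums of high-dimensional random vectors. \emph{Ann. Statist.} 41, 2786--2819.
\item Chernozhukov, V., Chetverikov, D. and Kato, K. (2017). Central limit theorems and bootstrap in high dimensions. \emph{Ann. Probab.} 45, 2309--2352.
\item Chernozhukov, V., Chetverikov, D., Kato, K. and Koike, Y. (2026). Sharp high-dimensional Gaussian approximations over rectangles without covariance restrictions. arXiv:2611.21474.
\item Chernozhukov, V. and Koike, Y. (2026). Intrinsic geometry for Gaussian anti-concentration, bootstrap and approximations. arXiv:2612.24214.
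\item Cordero-Erausquin, D., Fradelizi, M. and Maurey, B. (2004). The (B) conjecture for the Gaussian measure of dilates of symmetric convex sets and related problems. \emph{J. Funct. Anal.} 214, 410--427.
\item Ding, Y., Li, Q., Shi, Y., Sun, L. and Zhang, L. (2025). Gaussian multiplier bootstrap procedure for the $k$th largest coordinate of high-dimensional statistics. arXiv:2508.14400.
\item Fang, X. and Koike, Y. (2024). Large-dimensional central limit theorem with fourth-moment error bounds on convex sets and balls. \emph{Ann. Appl. Probab.} 34, 2065--2106.
\item Feng, L., Zou, C., Wang, Z. and Zhu, L. (2015). Two-sample Behrens--Fisher problem for high-dimensional data. \emph{Statist. Sinica} 25, 1297--1312.
\item Hoeffding, W. (1952). The large-sample power of tests based on permutations of observations. \emph{Ann. Math. Statist.} 23, 169--192.
\item Lopes, M. E. and Masini, R. (2026). High-dimensional Gaussian and bootstrap approximation: near $1/\sqrt n$ rates with general covariance. arXiv:2611.17923.
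\item Ma, H., Feng, L. and Wang, Z. (2024). Adaptive L-statistics for high dimensional test problem. arXiv:2410.14308.
\item Nazarov, F. (2003). On the maximal perimeter of a convex set in $\mR^n$ with respect to a Gaussian measure. \emph{Lecture Notes in Math.} 1807, 169--187.
\item Shu, H. and Zhu, T. (2026). Joint multiplier bootstrap with leave-out standardization for growing-order U-statistics and maxima. arXiv:2612.46431.
\item Song, F. and Feng, L. (2026). High dimensional bootstrap and asymptotic expansion for the $k$-th largest coordinate. arXiv:2604.04785.
\item Srivastava, M. S. (2009). A test for the mean vector with fewer observations than the dimension under non-normality. \emph{J. Multivariate Anal.} 100, 518--532.
\item Strassen, V. (1965). The existence of probability measures with given marginals. \emph{Ann. Math. Statist.} 36, 423--439.
\item Wang, R. and Xu, W. (2022). An approximate randomization test for the high-dimensional two-sample Behrens--Fisher problem under arbitrary covariances. \emph{Biometrika} 109, 1117--1132.
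\item Westfall, P. H. and Young, S. S. (1993). \emph{Resampling-Based Multiple Testing}. Wiley.
\item Xu, G., Lin, L., Wei, P. and Pan, W. (2016). An adaptive two-sample test for high-dimensional means. \emph{Biometrika} 103, 609--624.
\item Zhang, X. (2015). Testing high dimensional mean under sparsity. arXiv:1509.08444.
\item Zhou, C., Zhang, X., Zhou, W. and Liu, H. (2018). A unified framework for testing high dimensional parameters: a data-adaptive approach. arXiv:1808.02648.
\end{description}

\end{document}
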